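\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Aut}{\mathbf{Aut}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\parref}[1]{\textbf{\ref{#1}}}
\newcommand{\subsectiondash}[1]{\subsection{#1}\textbf{---}\;}

\title{Classifying \(q\)-bic forms by lifting bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field, every \(q\)-bic form is an orthogonal sum of unit forms and nilpotent Jordan blocks, with multiplicities given by its type. This note gives a short proof, in which a normal basis is lifted from a canonical subquotient by solving linear equations. The same argument gives Cheng's classification over an arbitrary field. Counting the solutions gives his formula for the dimension of the automorphism group.
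\end{abstract}

\maketitle

\section*{Introduction}

Let \(q > 1\) be a prime power, \(\kk\) a field containing \(\mathbf{F}_{q^2}\), and \(V\) a \(\kk\)-vector space of finite dimension \(n\). A \emph{\(q\)-bic form} on \(V\) is a biadditive map \(\beta \colon V \times V \to \kk\) with
\[
\beta(\lambda v, \mu w) = \lambda^q \mu \, \beta(v,w)
\quad\text{for}\; \lambda, \mu \in \kk.
\]
Its \emph{Gram matrix} in a basis \(v_1,\ldots,v_n\) is \(G = (\beta(v_i,v_j))_{i,j}\). A change of basis \(A\) turns \(G\) into \(A^* G A\), where \(A^*\) is the transpose of \(A\) with every entry raised to the power \(q\).

Cheng \cite{Cheng} attaches invariants to \(\beta\) by iterating right orthogonals. Put \(\rP_{-1} = 0\) and \(\rP_i = \{v \in V : \beta(\rP_{i-1},v) = 0\}\) for \(i \geq 0\). The odd terms increase to a subspace \(\rP_-\), and the even terms decrease to a subspace \(\rP_+ \supseteq \rP_-\). The \emph{type} of \(\beta\) is the sequence \((a;b_m)_{m \geq 1}\) given by
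\[
a = \dim \rP_+/\rP_-,
\qquad
a_m = \lvert \dim \rP_m - \dim \rP_{m-2} \rvert,
\qquad
b_m = a_m - a_{m+1}.
\]
Let \(\mathbf{1}\) be the identity matrix of size one, and let \(\N_m\) be the matrix of size \(m\) with ones just above the diagonal and zeros elsewhere. The purpose of this note is to give a simple proof of the main theorem of \cite{Cheng}:

\begin{IntroTheorem}\label{thm-closed}
If \(\kk\) is algebraically closed, then every \(q\)-bic form of type \((a;b_m)_{m \geq 1}\) has, in some basis, the Gram matrix
\[
\mathbf{1}^{\oplus a} \oplus \bigoplus\nolimits_{m \geq 1} \N_m^{\oplus b_m}.
\]
\end{IntroTheorem}

The proof is an induction on dimension. Let \(K\) be the left kernel of \(\beta\), and \(W\) the left orthogonal of \(K\). If \(\beta\) is to be in normal form, then \(K\) must be spanned by the last vectors of the Jordan blocks, and passing to \(W/K\) must delete the last two vectors of each block. Proposition \parref{lifting} reverses this: it takes \emph{any} normal basis of \(W/K\) and supplies the missing vectors. The induction ends at an invertible matrix, to which Lang's argument applies.

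Every equation solved in the induction is linear in the second argument of \(\beta\), so the method also works over imperfect fields. The statement there involves Cheng's second filtration, the \(\perp^{[\bullet]}\)-filtration, which is recalled in \parref{descent}.

\begin{IntroTheorem}\label{thm-general}
Let \(\beta\) have type \((a;b_m)_{m \geq 1}\) over any field \(\kk \supseteq \mathbf{F}_{q^2}\). Then \(\beta\) has a Gram matrix
\[
B \oplus \bigoplus\nolimits_{m \geq 1} \N_m^{\oplus b_m},
\quad\text{with \(B\) invertible of size \(a\)},
\]
if and only if its \(\perp^{[\bullet]}\)-filtration descends to \(V\). When this holds and \(\kk\) is separably closed, one may take \(B = \mathbf{1}^{\oplus a}\).
\end{IntroTheorem}

This contains \cite[Theorem 4.1]{Cheng}: see \parref{remarks}. Moreover, the lifting procedure produces all normal bases, so counting its choices proves the second theorem of \cite{Cheng} without deformation theory:

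\begin{IntroTheorem}\label{thm-aut}
Let \(\beta\) have type \((a;b_m)_{m \geq 1}\). Its automorphism group scheme has Lie algebra \(\Hom(V,\rP_1)\), of dimension \((a + \sum_m m b_m)(\sum_m b_m)\), and
\[
\dim \Aut_{(V,\beta)} =
\sum_{k \geq 1} \Big[ k(b_{2k-1}^2 + b_{2k}^2)
+ \Big(a + \sum_{m \geq 2k} m b_m\Big) b_{2k-1}
+ 2k \Big(\sum_{m > 2k} b_m\Big) b_{2k} \Big].
\]
\end{IntroTheorem}

The results of \cite{Cheng} on specializations are not treated here.

\subsection*{Relations with earlier work}\textbf{---}\;
Cheng's proof splits off the summands \(\N_m^{\oplus b_m}\) for one \(m\) at a time. It uses a symmetry and a seesaw relation between the two filtrations, a Gram--Schmidt process that depends on the parity of \(m\), a lemma on semilinear complements, and a study of Hermitian vectors. None of these is needed below. The normal form over an algebraically closed field was obtained earlier by Kadyrsizova, Kenkel, Page, Singh, Smith, Vraciu and Witt \cite[Theorem 7.1]{KKPSSVW}. They reach a sparse matrix by row and column operations and induction on a submatrix, and then analyse its directed graph. The invertible case goes back to Lang \cite{Lang}, and the proof given in \parref{lang} is his open orbit argument.

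For bilinear forms, the splitting into an invertible part and Jordan blocks goes back to Gabriel \cite{Gabriel}; an elementary proof is in \cite{DSZ}. The closest precedent for the present argument is the regularization algorithm of Horn and Sergeichuk \cite{HS}, for forms that are sesquilinear with respect to an involution. The reduction to \(W/K\) is theirs: it is their matrix \(A_{(1)}\), and the subspaces \(K\) and \(W\) appear explicitly in \cite{FRS}. Steps 2 and 4 of \parref{lifting} correspond to column operations in \cite[Lemmas 4 and 5]{HS}.

Horn and Sergeichuk normalize a block matrix from the outside in. Each stage disturbs blocks that were already normalized, these have to be restored, and the Jordan blocks are recovered at the end. The simplification here is to build the basis from the inside out, with the Jordan form itself as the inductive hypothesis. Then no choice is ever revised, and neither an intermediate normal form nor a division into cases is needed. The hypothesis that this induction uses turns out to be exactly Cheng's descent condition.

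Only definitions are taken from these sources. Besides linear algebra, the proofs use textbook facts on \'etale morphisms in \parref{lang} and on fibre dimensions in \parref{recursion}.

\subsection*{Outline}\textbf{---}\;
Normal bases are introduced in \S\parref{section-basic}, and the subquotient \(W/K\) in \S\parref{section-filtrations}. Theorems \ref{thm-closed} and \ref{thm-general} are proved in \S\parref{section-classification}, and Theorem \ref{thm-aut} in \S\parref{section-automorphisms}. For Theorem \ref{thm-closed} alone, \parref{descent} and \parref{descent-lemma} can be skipped.

\section{Basic notions}\label{section-basic}

This section reads off the type of a form from a normal basis, and records the linear algebra used to construct one.

\subsectiondash{Normal bases}\label{normal}
Call a basis of \(V\) \emph{normal} if its Gram matrix is
\[
B \oplus \N_{m_1} \oplus \cdots \oplus \N_{m_r}
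\quad\text{with \(B\) invertible}.
\]
Here \(B\) may be empty and \(r\) may be zero. The last vector of each of the \(r\) Jordan blocks is an \emph{end}. The rows of the Gram matrix at the ends are zero, and the other rows are linearly independent.

\begin{Lemma}\label{type}
For a normal basis as above, \(a\) is the size of \(B\), and \(b_m\) is the number of Jordan blocks of size \(m\). The form induced by \(\beta\) on \(\rP_+/\rP_-\) has Gram matrix \(B\).
\end{Lemma}

\begin{proof}
The \(\rP_i\) can be computed block by block. On the block \(B\), they are zero for odd \(i\) and everything for even \(i\). On a block \(\N_m\) with basis \(v_1,\ldots,v_m\), the right orthogonal of \(\langle v_j : j \in J \rangle\) is \(\langle v_j : j - 1 \notin J \rangle\). By induction,
\[
\rP_{2k-1} = \langle v_j : j \text{ odd and } j < 2k \rangle,
\qquad
\rP_{2k} = \langle v_j : j \text{ odd or } j > 2k \rangle.
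\]
So this block contributes \(1\) to each of \(a_1,\ldots,a_m\) and \(0\) to the other \(a_i\). To both \(\rP_-\) and \(\rP_+\) it contributes the span of the \(v_j\) with \(j\) odd, on which \(\beta\) vanishes.
\end{proof}

\subsectiondash{Dual bases}\label{dual}
Let \(\varphi_1,\ldots,\varphi_c\) be linear functionals on a vector space, and suppose that they are linearly independent on a subspace \(F\) of dimension \(d\). Then \(c \leq d\), and:
\begin{enumerate}
\item[(i)] \(F\) has a basis \(f_1,\ldots,f_d\) with \(\varphi_i(f_j) = \delta_{ij}\) for all \(i \leq c\) and \(j \leq d\);
\item[(ii)] every coset \(v + F\) contains a vector on which all the \(\varphi_i\) vanish.
\end{enumerate}
For (i), complete the \(\varphi_i|_F\) to a basis of \(F^\vee\) and take the dual basis. For (ii), take \(v - \sum_i \varphi_i(v) f_i\).

\section{Canonical filtrations}\label{section-filtrations}

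The induction uses left orthogonals. This section states the one property required of them, and shows that it passes to a subquotient.

\subsectiondash{Left orthogonals}\label{left}
Define subspaces \(\rL_0 = V\) and \(\rL_i = \{v \in V : \beta(v,\rL_{i-1}) = 0\}\) for \(i \geq 1\). Consider the condition
\begin{enumerate}
\item[\((\mathrm{D}_i)\)] if \(v_1,\ldots,v_c \in V\) are linearly independent modulo \(\rL_i\), then the linear functionals \(\beta(v_1,-),\ldots,\beta(v_c,-)\) are linearly independent on \(\rL_{i-1}\).
\end{enumerate}
Say that \(\beta\) \emph{satisfies} (D) if \((\mathrm{D}_i)\) holds for all \(i \geq 1\). This is automatic when \(\kk\) is perfect, since a relation \(\sum_j \lambda_j \beta(v_j,-) = 0\) on \(\rL_{i-1}\) then says that \(\sum_j \lambda_j^{1/q} v_j \in \rL_i\).

\begin{Lemma}\label{subquotient}
Put \(K = \rL_1\) and \(W = \rL_2\). Then \(K \subseteq W\), and \(\beta\) induces a form \(\bar\beta\) on \(W/K\). If \(\beta\) satisfies \textup{(D)}, then so does \(\bar\beta\).
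\end{Lemma}

\begin{proof}
Since \(\beta(K,V) = 0\), every \(\rL_i\) contains \(K\). Taking left orthogonals, \(\rL_{i+1} \subseteq W\) for every \(i \geq 0\). The form \(\bar\beta\) is well defined because \(\beta(K,W) = \beta(W,K) = 0\). By induction on \(i\), its \(i\)-th left orthogonal is \(\rL_{i+2}/K\). So \((\mathrm{D}_i)\) for \(\bar\beta\) is \((\mathrm{D}_{i+2})\) for \(\beta\), applied to vectors of \(W\).
\end{proof}

\subsectiondash{Descent}\label{descent}
Write \((-)^{[i]}\) for extension of scalars along the map \(\kk \to \kk\), \(\lambda \mapsto \lambda^{q^i}\). Then \(\beta\) is a bilinear pairing \(V^{[1]} \times V \to \kk\), and its twist \(\beta^{[i-1]}\) pairs \(V^{[i]}\) with \(V^{[i-1]}\). The \emph{\(\perp^{[\bullet]}\)-filtration} consists of \(\rP'_0 = V\) and, for \(i \geq 1\), the orthogonal \(\rP'_i \subseteq V^{[i]}\) of \(\rP'_{i-1}\) under \(\beta^{[i-1]}\). It \emph{descends to \(V\)} if each \(\rP'_i\) equals \(Q^{[i]}\) for some subspace \(Q \subseteq V\).

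\begin{Lemma}\label{descent-lemma}
The \(\perp^{[\bullet]}\)-filtration descends to \(V\) if and only if \(\beta\) satisfies \textup{(D)}. These conditions hold whenever \(\beta\) has a normal basis.
\end{Lemma}

\begin{proof}
Suppose that \(\rP'_{i-1} = \rL_{i-1}^{[i-1]}\), as is true for \(i = 1\). Let \(Z\) be the kernel of the linear map \(V^{[1]} \to \rL_{i-1}^\vee\) given by \(\beta\). Kernels commute with extension of scalars, so \(\rP'_i = Z^{[i-1]}\). Thus \(\rP'_i = Q^{[i]}\) if and only if \(Z = Q^{[1]}\). Since \(\rL_i\) is the preimage of \(Z\) in \(V\), the only candidate is \(Q = \rL_i\). The equality \(Z = \rL_i^{[1]}\) says that \((V/\rL_i)^{[1]} \to \rL_{i-1}^\vee\) is injective, which is \((\mathrm{D}_i)\). The first claim follows by induction on \(i\).

Given a normal basis, this injectivity can be checked block by block. On \(B\), it follows from invertibility. On a Jordan block, suppose inductively that \(\rL_{i-1}\) is spanned by some of the basis vectors \(v_j\). The functionals \(\beta(v_j,-)\) restrict on it to zero or to distinct coordinate functions. The \(v_j\) of the first kind therefore span \(\rL_i\), and the rest give independent functionals.
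\end{proof}

\section{Classification}\label{section-classification}

The following proposition is the inductive step. Keep the notation of \parref{subquotient}, and put \(t = \dim K\) and \(s = \dim V/W\).

\begin{Proposition}\label{lifting}
Assume that \(\beta\) satisfies \textup{(D)}, and that \(W/K\) has a normal basis \(X\) with Gram matrix \(\bar G = B \oplus \N_{m_1} \oplus \cdots \oplus \N_{m_r}\). Then \(r \leq s \leq t\), and \(V\) has a normal basis with Gram matrix
\[
B \oplus \N_{m_1 + 2} \oplus \cdots \oplus \N_{m_r + 2} \oplus \N_2^{\oplus (s-r)} \oplus \N_1^{\oplus (t-s)}.
\]
\end{Proposition}

\begin{proof}
Let \(z_1,\ldots,z_r \in X\) be the ends. The functional \(\beta(v,-)\) on \(V\) is well defined for \(v \in V/K\), and it vanishes on \(K\) when \(v \in W/K\).

\smallskip
\textbf{Step 1.} The functionals \(\beta(z_i,-)\) vanish on \(W\), as the corresponding rows of \(\bar G\) are zero. They are independent by \((\mathrm{D}_1)\). By \parref{dual}(i), \(r \leq s\) and \(V/W\) has a basis \(u_1,\ldots,u_s\) with
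\[
\beta(z_i,u_j) = \delta_{ij}.
\]

\textbf{Step 2.} The functionals \(\beta(x,-)\) for the other \(x \in X\) are independent on \(W/K\), where they are the nonzero rows of \(\bar G\). By \parref{dual}(ii), the \(u_j\) lift to \(V/K\) in such a way that
\[
\beta(x,u_j) = 0 \quad\text{for all}\; x \in X \setminus \{z_1,\ldots,z_r\}.
\]

\textbf{Step 3.} The functionals \(\beta(u_i,-)\) are independent on \(K\) by \((\mathrm{D}_2)\). By \parref{dual}(i), \(s \leq t\) and \(K\) has a basis \(e_1,\ldots,e_t\) with
\[
\beta(u_i,e_j) = \delta_{ij}.
\]

\textbf{Step 4.} By the same independence and \parref{dual}(ii), the basis \(X \cup \{u_1,\ldots,u_s\}\) of \(V/K\) lifts to \(V\) in such a way that
\[
\beta(u_i,x) = \beta(u_i,u_j) = 0 \quad\text{for all}\; x \in X \;\text{and all}\; i,j.
\]

These lifts and the \(e_j\) form a basis of \(V\). Since \(\beta(K,V) = \beta(W,K) = 0\), the four steps determine every pairing in this basis. Apart from the entries of \(\bar G\), the only nonzero ones are \(\beta(z_i,u_i) = 1\) for \(i \leq r\) and \(\beta(u_j,e_j) = 1\) for \(j \leq s\). So for \(i \leq r\) the vectors \(u_i, e_i\) prolong the \(i\)-th Jordan block by two. For \(r < j \leq s\) the pair \(u_j,e_j\) is a block \(\N_2\), and for \(s < j \leq t\) the vector \(e_j\) is a block \(\N_1\).
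\end{proof}

It remains to treat the invertible block.

\begin{Lemma}[Lang]\label{lang}
Let \(B \in \GL_a(\kk)\). The equation \(A^* B A = \mathbf{1}^{\oplus a}\) defines a nonempty \'etale \(\kk\)-scheme. In particular, it has a solution if \(\kk\) is separably closed.
\end{Lemma}

\begin{proof}
Consider \(f_B \colon \GL_a \to \GL_a\), \(A \mapsto A^* B A\). The entries of \(A^*\) are \(q\)-th powers, so the differential of \(f_B\) at \(A\) is \(T \mapsto A^* B T\), which is bijective. Thus \(f_B\) is \'etale, and hence has open image. The same holds for \(C \mapsto C^* C\). Since \(\GL_a\) is irreducible over \(\bar\kk\), the two images meet: \(A^* B A = C^* C\) for some \(A, C \in \GL_a(\bar\kk)\). Then \(AC^{-1}\) lies in the fibre of \(f_B\) over the identity. Finally, a nonempty \'etale scheme over a separably closed field has a rational point.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-closed} and \ref{thm-general}]
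Every form satisfying (D) has a normal basis, by induction on \(\dim V\). Indeed, if \(K = 0\), then \((\mathrm{D}_1)\) says that any Gram matrix is invertible, so any basis is normal. If \(K \neq 0\), then \(W/K\) has a normal basis by \parref{subquotient} and induction, and \parref{lifting} gives one for \(V\).

The sizes and multiplicities of the blocks are given by the type, by \parref{type}. If \(\kk\) is separably closed, then \parref{lang} turns \(B\) into the identity. Theorem \ref{thm-closed} follows because (D) holds over every perfect field, and Theorem \ref{thm-general} follows from \parref{descent-lemma}.
\end{proof}

\subsectiondash{Remarks}\label{remarks}
First, the \(\rP_i\) and \(\rP'_i\) are kernels of linear maps, so they commute with extension of scalars. In particular, \(\beta^{[\nu]}\) has the same type as \(\beta\). If the \(\perp^{[\bullet]}\)-filtration descends to \(V^{[\nu]}\), then Theorem \ref{thm-general} applies to \(\beta^{[\nu]}\). It decomposes this form into a nonsingular summand of dimension \(a\) and the summands \(\N_m^{\oplus b_m}\), which is \cite[Theorem 4.1]{Cheng}.

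Second, \(B\) is determined up to change of basis, by \parref{type}. The scheme in \parref{lang} is a torsor, by right multiplication, under the finite unitary group \(\{C : C^* C = \mathbf{1}^{\oplus a}\}\). So the basis of Theorem \ref{thm-closed} exists over a given field exactly when the filtration descends and this torsor is trivial. This is the criterion stated in the introduction of \cite{Cheng}.

\section{Automorphisms}\label{section-automorphisms}

For a Gram matrix \(G\) of \(\beta\), the group scheme \(\Aut_{(V,\beta)}\) is cut out of \(\GL_n\) by \(A^* G A = G\). Its dimension and the type of \(\beta\) are unchanged by field extension, so they may be computed over \(\bar\kk\).

\begin{Proposition}\label{recursion}
If \(\kk\) is algebraically closed, then \(\bar\beta\) has type \((a;b_{m+2})_{m \geq 1}\), and
\[
\dim \Aut_{(V,\beta)} = \dim \Aut_{(W/K,\bar\beta)} + a_2^2 + n b_1.
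\]
\end{Proposition}

\begin{proof}
Fix the Gram matrix \(\bar G\) of a normal basis of \(W/K\), and let \(G\) be the Gram matrix of a basis \((X,u,e)\) constructed from it in \parref{lifting}. Applying \parref{type} to both matrices gives the type of \(\bar\beta\), as well as \(s = a_2\) and \(t - s = b_1\).

Let \(\mathcal{B}\) and \(\bar{\mathcal{B}}\) be the varieties of ordered bases of \(V\) and \(W/K\) with Gram matrices \(G\) and \(\bar G\). A choice of base point identifies each with the reduced subscheme of the corresponding automorphism group.

For any basis \((X,u,e)\) in \(\mathcal{B}\), the shape of \(G\) shows that \(K = \langle e \rangle\) and \(W = \langle X, e \rangle\). Hence \(X\) maps to a point of \(\bar{\mathcal{B}}\), and the other entries of \(G\) say that the equations of Steps 1--4 hold. So \(\mathcal{B} \to \bar{\mathcal{B}}\) is a composite of four morphisms, each forgetting the choice made in one step. All four are surjective, by the proof of \parref{lifting}.

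In \parref{dual}, the bases in (i) form a nonempty open subset of an affine space of dimension \(d(d-c)\), and the vectors in (ii) form an affine space of dimension \(d - c\). The fibres for Steps 1--4 therefore have the constant dimensions
\[
s(s-r), \qquad sr, \qquad t(t-s), \qquad (n-t)(t-s),
\]
respectively. Adding them gives \(\dim \mathcal{B} - \dim \bar{\mathcal{B}} = s^2 + n(t-s)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-aut}]
Over \(\kk[\epsilon]/(\epsilon^2)\), one has \((\mathrm{id} + \epsilon T)^* = \mathrm{id}\). So \(\mathrm{id} + \epsilon T\) preserves \(\beta\) exactly when \(GT = 0\), that is, when \(T(V) \subseteq \rP_1\). This identifies the Lie algebra. Its dimension is as stated because \(n = a + \sum_m m b_m\) and \(\dim \rP_1 = \sum_m b_m\), by Theorem \ref{thm-closed} over \(\bar\kk\).

In particular, the group has dimension zero when \(G\) is invertible. Iterating \parref{recursion} until this case is reached gives
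\[
\dim \Aut_{(V,\beta)} =
\sum_{k \geq 1} a_{2k}^2
+ \sum_{k \geq 1} \Big(a + \sum_{m \geq 2k-1} (m - 2k + 2) b_m\Big) b_{2k-1}.
\]
Since \(a_{2k} = \sum_{m \geq 2k} b_m\), the first sum equals \(\sum_{\ell,m \geq 1} \lfloor \min(\ell,m)/2 \rfloor \, b_\ell b_m\). Now collect terms:
\begin{itemize}
\item \(a b_{2k-1}\) has coefficient \(1\);
\item \(b_{2k-1}^2\) has coefficient \((k-1) + 1 = k\), and \(b_{2k}^2\) has coefficient \(k\);
\item \(b_{2k-1} b_m\) with \(m \geq 2k\) has coefficient \(2(k-1) + (m - 2k + 2) = m\);
\item \(b_{2k} b_m\) with \(m > 2k\) has coefficient \(2k\).
\end{itemize}
This is the formula of Theorem \ref{thm-aut}.
\end{proof}

\end{document}
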